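\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title{Non-loose torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to contactomorphism the Legendrian and transverse realizations with tight complement of the torus links $T_{(np,nq)}$, where $2\le p<|q|$ are coprime, in all contact structures on the $3$-sphere. There is no restriction on the number of components, the sign of $q$, the Thurston-Bennequin invariants or the Giroux torsion.

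We also give a closed formula for the overtwisted structures which contain a non-loose torus knot. It proves a conjecture of Etnyre, Min and Mukherjee.
\end{abstract}

\maketitle

\section{Introduction}

A Legendrian or transverse link in an overtwisted contact manifold is non-loose when its complement is tight. Complete lists of such links exist for very few link types. Matkovi\v{c} \cite{Ma} gave one, up to boundary parallel Giroux torsion, for the negative torus knots which are transverse or have $\tb$ below the framing of the Heegaard torus. Etnyre, Min and Mukherjee \cite{EMM} then classified all non-loose torus knots. Here we extend the classification to torus links with any number of components, and we settle the conjecture about the ambient structures left open in \cite{EMM}.

\subsubsection*{Links in overtwisted structures}
Our links are ordered and oriented. Two of them are \emph{equivalent} if a coorientation preserving contactomorphism carries one to the other; as in \cite{Ma,EMM}, we classify up to this coarse equivalence and not up to isotopy. The non-loose unknots were found by Eliashberg and Fraser \cite{EF}. For links, there are the classifications of Hopf links by Geiges and Onaran \cite{GO}, and of the torsion-free connected sums of two Hopf links by Li and Onaran \cite{LO}. In the standard tight structure, torus knots were classified by Etnyre and Honda \cite{EH}, and torus links by Dalton, Etnyre and Traynor \cite{DET}.

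\subsubsection*{Torus links}
Fix coprime $p,q$ with $2\le p<|q|$; links of unknots, where $p=1$, are not treated. Define $0<\alpha<p$ and $0<\beta<|q|$, and negative continued fractions with entries at least $2$, by
\[
\frac\alpha p+\frac\beta{|q|}=1-\frac1{pq},\qquad \frac p\alpha=[c_0,\dots,c_k],\qquad \frac{|q|}\beta=[c'_0,\dots,c'_l].
\]
Put $\nu=\prod(c_j-1)\prod(c'_j-1)$. The link $T_{(np,nq)}$ consists of $n$ parallel copies of $T_{(p,q)}$ on a Heegaard torus. For a Legendrian realization $L_1\cup\dots\cup L_n$ we write
\[
t_i=\tb(L_i)-pq,\qquad w=2\,\#\{i:t_i=1\}+\#\{i:t_i\ge2\}.
\]
If $K$ is a Legendrian $T_{(p,q)}$ with $\tb(K)\le pq$ and $a,b\in\mathbb Z_{\ge0}^n$, then $K[a,b]$ denotes $n$ copies of $K$, pushed off along the torus framing, of which the $i$-th is stabilized $a_i$ times positively and $b_i$ times negatively.

\begin{thm}\label{main}
A Legendrian $T_{(np,nq)}$ in a contact $S^3$ has tight complement if and only if it is equivalent to one of the following.
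\begin{enumerate}
\item[(T)] A \emph{tree link}, given by an essential decorated tree (Definition \ref{def:tree}).
\item[(C)] A \emph{cable} $K[a,b]$ with $\min a_i=\min b_i=0$, where $K$ has tight complement, $\tb(K)<pq$, and $K$ is not of type \textup{(T)}.
\item[(P)] A \emph{plumbing link} (Definition \ref{def:PE}). These occur when no $t_i$ is zero and some $t_i$ is positive, and for given $t_i$ their number is
\[ \nu\cdot w\cdot 2^{\#\{i:\,t_i\ge2\}}\prod_{t_i<0}|t_i|. \]
\item[(E)] Only for $q<0$, an \emph{exceptional link} $E_I$, $\emptyset\ne I\subset\{1,\dots,n\}$, with the components outside $I$ stabilized arbitrarily. In $E_I$ we have $t_i=\tau$ for $i\in I$ and $t_i=-\tau$ otherwise, where $\tau=2|I||pq|-p-|q|$.
\end{enumerate}
The list has no repetitions: the type and the defining data are invariants. In \textup{(C)} these data are $a$, $b$ and the equivalence class of $K$.
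\end{thm}

For $n=1$ type (C) is a tautology, and the knots $K$ are to be read from \cite{EH,Ma,EMM}; see Remark \ref{rmk:K}. The other three types are described from scratch.

\begin{thm}\label{trans}
The transverse realizations of $T_{(np,nq)}$ with tight complement are, without repetitions, the following.
\begin{enumerate}
\item The push-offs of the tree links with all $t_i<0$ and no positive link point. They are classified by the decorated tree, where from the tail of each component only the number of positive signs is retained.
\item The push-offs of the links $K[a,0]$ with $\min a_i=0$, where $K$ approximates a transverse $T_{(p,q)}$ which has tight complement and is not as in \textup{(1)}. They are classified by $a$ and this transverse knot.
\end{enumerate}
\end{thm}

\subsubsection*{Ambient overtwisted structures}
We normalize $d_3(\xi_{\rm std})=0$. In \cite{EMM} the non-loose torus knots are produced by an algorithm, in finitely many families, each of which lies in one overtwisted structure. It is conjectured in \cite[Section 1.3]{EMM} that different families never share a structure. For negative knots without torsion this follows from \cite{Ma}.

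Let $\kappa(\sigma)$ be the number of elements smaller than $\sigma$ in the semigroup generated by $p$ and $|q|$. Let $u_j$ be the numerator of $[c_{j+1},\dots,c_k]$, with $u_k=1$, and define $u'_j$ likewise. Put
\[
\mathcal R=\Big\{\,|q|\sum d_ju_j+p\sum d'_ju'_j\ :\ 0\le d_j\le c_j-2,\ 0\le d'_j\le c'_j-2\Big\},
\]
and let $\mathcal R_0\subset\mathcal R$ be given by $d_0=d'_0=0$.

\begin{thm}\label{d3}
An overtwisted structure on $S^3$ contains a non-loose Legendrian $T_{(p,q)}$ if and only if its $d_3$-invariant is one of
\[
\begin{array}{llll}
1-2\kappa(\sigma),\ \sigma\in\mathcal R,&\text{or}&-2\kappa(\sigma),\ \sigma\in\mathcal R_0,&\text{when }q>0;\\[2pt]
2+2\kappa(\sigma),\ \sigma\in\mathcal R,&\text{or}&1+2\kappa(\sigma),\ \sigma\in\mathcal R_0,&\text{when }q<0.
\end{array}
\]
These values are pairwise distinct, and the conjecture of \cite{EMM} holds.
\end{thm}

Hence the description of transverse knots in \cite[Section 1.4]{EMM}, which assumed the conjecture, is unconditional: a non-loose transverse torus knot of either sign is determined by $d_3$, its self-linking number and its torsion.

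\subsection*{Overview}
Section \ref{SecSF} describes contact structures on the link complement by diagrams on the base of its Seifert fibration. Sections \ref{SecT}, \ref{SecC} and \ref{SecP} treat the tree links, the cables and the remaining two types, and Section \ref{SecD} proves Theorem \ref{d3}. The idea of proving non-looseness by state traversal along vertical annuli and Heegaard tori comes from \cite{EMM}, and the twisted copies $K[a,b]$ from \cite{DET}.

\section{Seifert fibration of the link complement}\label{SecSF}

The sphere $S^3$ is Seifert fibered over $S^2$ with regular fiber $T_{(p,q)}$ and two cone points $z_1,z_2$. Our link lies over points $x_1,\dots,x_n$, and $X$ denotes the complement of its standard neighborhood. Twisting is measured against the fibration framing, so $L_i$ has twisting $t_i$. A \emph{fiber of twisting $t$} in $X$ is a Legendrian knot with that twisting which is smoothly isotopic in $X$ to a regular fiber.

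On the torus around each of these $n+2$ points, the fiber has slope $\infty$, called \emph{vertical}, a fixed section has slope $0$, and dividing slopes decrease towards the point. We choose the section so that the meridians at $x_i$, $z_1$, $z_2$ have slopes $0$, $\frac\alpha p$, $\frac\beta{|q|}-1$. Then $\partial N(L_i)$ has dividing slope $-1/t_i$.

We use the following standard facts.

\smallskip
\noindent(F1) \cite{Gi1,Ho1} The minimally twisting tight structures on $T^2\times I$, with two dividing curves on each end, correspond to choices of signs on the edges of the shortest Farey path, up to shuffling in continued fraction blocks. The same holds for a solid torus, with the edge at the meridian unsigned. A tight $T^2\times I$ which is not minimally twisting contains all slopes, and all its basic slices have the same sign. A solid torus containing a parallel convex torus of meridional slope is overtwisted. A bypass on a torus in a tight manifold spans a non-rotative layer or a basic slice.

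\smallskip
\noindent(F2) \cite{Gi2,Ho2} A multicurve $\Gamma$ dividing a surface $\Sigma$ into regions $R_\pm$ determines an $S^1$-invariant contact structure on any circle bundle over $\Sigma$. The fibers over $\Gamma$ are Legendrian of twisting zero, and those over $R_-$ are positively transverse. Over a curve crossing $\Gamma$ lies a convex surface with vertical dividing curves. If $\partial\Sigma\ne\emptyset$, every tight structure on $\Sigma\times S^1$ with vertical dividing curves on the boundary is of this form.

\smallskip
\noindent(F3) (Isotopy discretization \cite{Co}, \cite[Section 2]{Ho3}.) An isotopy between two convex surfaces, closed or with fixed Legendrian boundary, can be replaced by a sequence of bypass attachments and isotopies through convex surfaces. Equivalently, two isotopic structures for which a surface is convex are related by isotopies keeping it convex and by transfers of a bypass layer from one of its sides to the other. Since a surface can be isotoped off any disk, a structure is tight if the complement of the surface stays tight along all such sequences.

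\smallskip
\noindent(F4) \cite[Section 4]{EH} A \emph{minimal curve} on a convex torus is a ruling curve in the class of the fiber, or a Legendrian divide if the slope is vertical. Every Legendrian curve of this class on the torus is a stabilization of a minimal one. Across a non-rotative layer of non-vertical slope, a minimal curve destabilizes to one on an end with two dividing curves. In a basic slice, the minimal curves of both ends are stabilizations of the minimal curve on a torus whose slope has the least denominator. These statements also hold for links on the torus: push the components to different levels of an invariant neighborhood, and move them one at a time.

\smallskip
If $K$ has negative twisting, $N(K)$ is fibered by Legendrian circles parallel to the fiber. If $K$ has twisting zero, $N(K)$ is the invariant structure over a disk with one dividing arc. In both cases $K[0,0]$ consists of $n$ Legendrian fibers of $N(K)$, or equivalently of minimal curves on $n$ parallel copies of $\partial N(K)$. So (F4), applied to $N(K)\setminus N(S_\pm K)$, gives
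\begin{equation}\label{eq:copy}
(S_+K)[a,b]=K[a+\mathbf 1,b],\qquad (S_-K)[a,b]=K[a,b+\mathbf 1],
\end{equation}
where $\mathbf 1=(1,\dots,1)$.

\begin{definition}
A \emph{tail} with end slope $r\in\mathbb Q$ is a tight solid torus with meridian $r\notin\mathbb Z$, or a minimally twisting tight thickened torus with inner slope $r$, whose outer boundary is vertical; each boundary torus has two dividing curves. It is given by signs on the path $\infty,\lceil r\rceil,\dots,r$. A tail is \emph{positive} or \emph{negative} if all signs in its first block are $+$ or $-$, respectively, and \emph{neutral} otherwise. It is \emph{monochrome} if all its signs agree.
\end{definition}

At a component with $t_i<0$ the path $\infty,1,\frac12,\dots,\frac1{|t_i|}$ is a single block, and the signs record stabilizations. For $t_i=1$ the path is $\infty,-1$, and for $t_i\ge2$ it is $\infty,0,-\frac1{t_i}$.

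Let $B$ be a sphere with finitely many holes, possibly none, and with finitely many \emph{special points}, each carrying a tail. The points with positive or negative tails are called \emph{signed}. A \emph{presentation} is a non-empty dividing set $\Gamma\subset B$ which meets every boundary circle and passes through all special points. It defines a contact Seifert manifold: take the invariant structure outside small disks around the special points, and glue in the tails. For $X$, the $x_i$ with $t_i=0$ are holes, while $z_1$, $z_2$ and the other $x_i$ are special points.

\begin{lem}\label{lem:exist}
A tight structure on such a manifold which contains a fiber of twisting zero has a presentation.
\end{lem}

\begin{proof}
Take thin neighborhoods of the singular fibers, and collars of the non-vertical boundary tori. An annulus from the given fiber to a ruling curve on one of them yields a bypass, as long as the slope is not vertical. So they thicken to disjoint tails, and (F2) applies to the rest.
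\end{proof}

The \emph{diagram} of a presentation is obtained by pushing the positive points into $R_+$ and the negative ones into $R_-$, and forgetting the position of the neutral ones. It consists of the tails and of $\Gamma$ up to isotopy fixing $\partial B$ and the signed points.

\begin{lem}\label{lem:slide}
The contact structure depends only on the diagram: up to isotopy if the tails are solid, and up to equivalence in the case of a link.
\end{lem}

\begin{proof}
Replace the tail at each $x$ by the standard neighborhood of a Legendrian fiber $F_x$ with meridian
\[\mu_x=\lceil r_x\rceil-1.\]
This gives an invariant structure on a circle bundle. If the first block at $x$ contains the sign $\e$, shuffle it to the first edge. That basic slice is $N(F_x)\setminus N(S_\e F_x)$, so we recover our manifold by replacing $N(S_\e F_x)$ with the rest of the tail.

Take an embedded arc from $x$ to $y\in\Gamma$ with interior in $R_\e$. The annulus over it has a single dividing curve, and a Legendrian core meeting this curve twice is an $\e$-stabilization of both $F_x$ and $F_y$. Hence $x$ may slide to $y$. The resulting identification differs from the fiber preserving one at most by Dehn twists along the torus around $x$, and these extend over a solid torus to maps isotopic to the identity.

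Such slides generate all motions of the points of sign $\e$ inside their regions. A neutral point slides across regions of both signs, so it can follow any path avoiding the signed points. Thus two presentations of one diagram are related by slides and isotopies.
\end{proof}

When $B$ has no holes, put $e_0=\sum\mu_x$. For our links, $e_0=-1-w$. In the next two lemmas, a regular point $z\in\Gamma$ may be treated as a special point with $r_z=\mu_z=0$, whose tail is the standard neighborhood of its fiber.

\begin{lem}\label{lem:conn}
Let $B$ have no holes and let $\Gamma$ be connected. Suppose that the first block of every special point other than $z$ contains the sign $\e$. Then the manifold consists of a Legendrian fibration of twisting $-1$, to which these other tails are attached without their first slices, followed by a basic slice from the slope $\mu_z-e_0-1$ down to $-\infty$, and by the tail of $z$.
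\end{lem}

\begin{proof}
Over the complement of a disk around $z$, the circle bundle is the standard neighborhood of a fiber $F$, with meridian $e_0-\mu_z$. By \eqref{eq:copy}, the knots $S_\e F_x$ can be isotoped simultaneously to Legendrian fibers of $N(S_\e F)$. The boundary of the latter has slope $e_0-\mu_z+1$, which changes sign when seen from $z$.
\end{proof}

\begin{lem}\label{lem:ot}
Suppose that a component $\gamma$ of $\Gamma$ bounds a disk region containing at most one signed point, and no point with a monochrome thickened tail. If $\Gamma\ne\gamma$, or if $B$ has no holes and $e_0\le-2$, then the structure is overtwisted.
\end{lem}

\begin{proof}
Let $z$ be the signed point of the disk, or a regular point of $\gamma$ if there is none. By (F1), it suffices to extend the tail of $z$ outwards by a layer containing the slope $r_z$.

If $\Gamma\neq\gamma$, every other region is adjacent to some other component of $\Gamma$. So we can choose a presentation in which $z$ is the only special point on $\gamma$. Enlarge the disk so that it cuts an arc from a neighboring component, and remove a small disk around $z$. On the resulting annulus $\Gamma$ consists of two boundary parallel arcs. They give bypasses, so the layer over it is overtwisted or contains all slopes.

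If $\Gamma=\gamma$, Lemma \ref{lem:conn} applies, and $\mu_z-e_0-1\ge\mu_z+1\ge r_z$.
\end{proof}

For a link, close up each hole and view it as a marked point on $\Gamma$. Up to orientation preserving diffeomorphism, the diagram is then recorded by the tree dual to $\Gamma\subset S^2$.

\begin{definition}\label{def:tree}
A \emph{decorated tree} consists of:
\begin{itemize}
\item tails at $z_1$, $z_2$ and at the $x_i$ with $t_i\ne0$;
\item a finite tree with at least one edge, whose vertices have alternating signs;
\item an assignment of each signed point to a vertex of its sign;
\item an assignment of each $x_i$ with $t_i=0$ to an edge, and a cyclic order of the points on each edge.
\end{itemize}
It is \emph{essential} if every leaf carries at least two signed points, or carries some $x_i$ with a monochrome tail, or is an end of an edge which carries some $x_i$.
\end{definition}

Diffeomorphisms of the base fixing the $n+2$ points lift to $S^3$. So by Lemma \ref{lem:slide} a decorated tree determines a link up to equivalence.

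\section{Legendrian links with a fiber of twisting zero}\label{SecT}

We first consider diagrams whose tails are all solid. Such a diagram is \emph{essential} if no component of $\Gamma$ bounds a disk in $B$ with at most one signed point.

\begin{prop}\label{prop:bdry}
If $\partial B\ne\emptyset$, the essential diagrams correspond bijectively to the tight structures with the given vertical boundary, up to isotopy relative to the boundary.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:exist} and \ref{lem:ot}, every tight structure comes from an essential diagram. It remains to see that these are tight and distinct.

Suppose first that $B$ is a disk with at most one cone point, and that $\Gamma$ has $2h$ endpoints. Let $m$ be the number of tails and $m'$ the number of positive tails, which is also the number of negative ones; without a cone point, $m=1$ and $m'=0$. There are $C_h$ chord diagrams, $C_h$ being the Catalan number, and each has $h+1$ regions. So there are
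\[ C_h\big((h+1)m'+m-2m'\big) \]
essential diagrams. By Li and Zhang \cite[Theorem 1.1]{LZ}, the solid torus has $C_h((r-s)h+s)$ tight structures. Here $r=m$ is Honda's product \cite{Ho1}, whose last factor counts the sign choices in our first block, and $s$ is the same product with this factor lowered by one; without a cone point $r=s=1$. Thus $r-s=m'$, the two counts agree, and the claim follows.

In general we induct on the number of arcs needed to cut $B$ into such disks. Let $\delta$ be the first arc and $A$ the annulus over it. We let $\delta$ cross $\Gamma$ near both ends, within a collar of $\partial B$ over which nothing will be moved. The corners lie over this collar and are rounded equivariantly, and the moving part of $A$ is bounded by fibers of twisting zero.

Say that a structure for which $A$ is convex \emph{displays} a diagram $D$ if the dividing curves of $A$ are vertical, the complement of $A$ is tight, and the diagram of the cut open manifold glues up to $D$. The latter diagram is well defined by induction. A presentation of an essential $D$ displays $D$, again by induction, because its cut open diagram is essential. An isotopy keeping $A$ convex preserves this property, since a motion of the dividing curves changes the two sides of the cut by opposite isotopies.

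Now transfer a bypass layer $U$ from one side of $A$ to the other. As $U$ lies in the tight complement of $A$, the new dividing curves are essential; they are closed, hence vertical. So $U$ and the remainder $M'$ of the cut open manifold are both tight with vertical boundary, and have diagrams. By induction, the union of these two diagrams is the old cut open diagram. Therefore the diagram obtained by attaching $U$ to $M'$ on the other side again glues up to $D$. It is essential because $D$ is, and so it is tight. Hence the new structure displays $D$.

By (F3), the structure of $D$ is tight, and any presentation of an isotopic structure has diagram $D$.
\end{proof}

\begin{lem}\label{lem:slice}
In an essential diagram, let a boundary circle contain exactly two endpoints of $\Gamma$. If the torus over it is adjacent to a basic slice of sign $\e$, then $\Gamma$ cuts off from this circle a half-disk of $R_{-\e}$ without signed points.
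\end{lem}

\begin{proof}
Attach to the circle an annulus $Q$ with one boundary parallel arc at each end. Choose the inner half-disk in $R_{-\e}$, and place in it a cone point of sign $-\e$. Regard the basic slice as the tail of a point of sign $\e$, on a disk with one arc. In the union of this disk and $Q$, the closed dividing curve encloses only the new cone point. So the enlarged manifold is overtwisted by Lemma \ref{lem:ot}.

By Proposition \ref{prop:bdry}, the diagram on $B\cup Q$ is not essential. The offending curve must contain the inner arc of $Q$, and its disk contains the new cone point. The part of this disk in $B$ is the required half-disk.
\end{proof}

\begin{prop}\label{prop:closed}
If $B=S^2$, an essential diagram $D$ gives a tight structure, and every presentation of an isotopic structure has diagram $D$.
\end{prop}

\begin{proof}
There are at least two disk regions, and each contains signed points. Let $\delta$ be a circle enclosing exactly two signed points, taken from different regions. Then $\Gamma$ cannot be isotoped off $\delta$, as otherwise one of its components would enclose just one of the two points.

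Repeat the proof of Proposition \ref{prop:bdry} with the torus $A$ over $\delta$. The only new possibility is a bypass which changes the slope. It would span a basic slice, and then by Lemma \ref{lem:slice} we could isotope $\Gamma$ off $\delta$.
\end{proof}

\begin{thm}\label{thm:tree}
A tree link has tight complement. If it is equivalent to the link of any decorated tree, then the two decorated trees are isomorphic.
\end{thm}

\begin{proof}
Let $U_\e$ be the invariant structure over an annulus with one boundary parallel arc at each end and middle region $R_\e$. It is tight by Proposition \ref{prop:bdry}, and not minimally twisting. By (F1) and Lemma \ref{lem:slice}, all its basic slices have sign $\e$. So it begins with the monochrome tail of sign $\e$ and any given end slope.

We attach a cap to each boundary torus of $X$ with $t_i\ne0$. If the tail is monochrome, the cap completes it to $U_\e$. In the diagram, this replaces the signed point by a hole with a boundary parallel arc. Otherwise we use a \emph{solid cap}: the unique tight solid torus whose meridian is a Farey neighbor of $r_i$ slightly below $r_i$. It turns the tail into a solid tail with the same signed edges. The resulting diagram $\widehat D$ has only solid tails, and it is essential exactly when the decorated tree is. So $X$ is tight by Proposition \ref{prop:bdry} or \ref{prop:closed}.

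An equivalence gives a contactomorphism $\phi\colon X\to X'$ which we may take to be the identity on the boundary. Attach the same caps to $X'$; the result is tight. A tail of $X'$ followed by a cap of the first kind is not minimally twisting, so by (F1) it is monochrome with the sign of the cap. Hence the capped $X'$ is described by a diagram $\widehat D'$, obtained from its decorated tree by the same rule. By \cite{Wa}, $\phi$ is isotopic relative to the boundary to a fiber preserving map. It covers a diffeomorphism $h$ of the base, which fixes the cone points since $p\ne|q|$. The two propositions give $h(\widehat D)=\widehat D'$, so the tails and the trees agree.
\end{proof}

\section{Legendrian links with $tb<pq$}\label{SecC}

In this section all $t_i$ are negative. Let $S^3=V_1\cup_TV_2$, where $T$ lies over a circle through $x_1,\dots,x_n$ which separates the cone points.

A \emph{splitting} $\s$ is a contact structure on $S^3$ for which $T$ is convex with two essential dividing curves, up to isotopy keeping $T$ convex. It is \emph{good} if $V_1$ and $V_2$ are tight, and \emph{vertical} if its slope is. Let $K(\s)$ be its minimal curve. In the vertical case there are two divides, but they have the same stabilizations, by the proof of Lemma \ref{lem:slide}.

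Fix $t<0$ and $\rho$. Call $\s$ \emph{admissible} if $K(\s)$, possibly after stabilizations, gives a knot $K_\s$ with twisting $t$ and rotation number $\rho$. Let $G$ be the graph whose vertices are the admissible splittings, joined when they differ by moving $T$ across a basic slice. By (F4), adjacent vertices give equivalent knots $K_\s$.

Fix also $a,b$ with $\min a_i=\min b_i=0$. The $i$-th component of $K_\s[a,b]$ has $t_i+\rot=t+\rho-2b_i$ and $t_i-\rot=t-\rho-2a_i$. This has two consequences. First, the classical invariants of the components determine $t,\rho,a,b$. Second, a splitting is admissible as soon as the classical invariants of each component can be reached by stabilizing its minimal curve.

\begin{prop}\label{prop:graph}
Let $\s$ be a non-vertical vertex, $G_\s$ its connected component, and $\Lambda=K_\s[a,b]$. Then $\Lambda$ has tight complement if and only if all vertices of $G_\s$ are good. In that case:
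\begin{enumerate}
\item for a non-vertical vertex $\s'$, the link $K_{\s'}[a,b]$ is equivalent to $\Lambda$ if and only if $\s'\in G_\s$;
\item the complement contains a fiber of twisting zero if and only if $G_\s$ has a vertical vertex.
\end{enumerate}
\end{prop}

\begin{proof}
Every vertex of $G_\s$ gives the link $\Lambda$, inside a thin neighborhood of its torus. So a vertex which is not good makes $\Lambda$ loose, and the ``if'' parts of (1) and (2) are clear. Assume from now on that all vertices of $G_\s$ are good.

Place $\Lambda$ on $T$, as $n$ ruling curves with added bigons, and apply (F3) to isotopies of $T$ relative to $\Lambda$. Consider a convex position of $T$, with slope $s$ and any number of dividing curves, in which $V_1$ and $V_2$ are tight. Apply Proposition \ref{prop:bdry} to the Seifert fibrations of $V_1$ and $V_2$ by curves of slope $s$. The two disk diagrams glue to a diagram on a sphere. Call the position \emph{simple} if its dividing set is connected.

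In a simple position the two tails form a splitting; if $V_j$ has no cone point, its tail is the standard neighborhood of a fiber. This splitting is admissible. Indeed, for non-vertical $s$ each $L_i$ is a stabilization of its minimal curve, by (F4). For vertical $s$, each $L_i$ is a stabilization of a fiber over the connected dividing set, and all those fibers have the same classical invariants.

We claim that every position we reach is simple, with splitting in $G_\s$. A bypass which keeps the slope leaves the glued diagram unchanged, exactly as in Proposition \ref{prop:bdry}. The connected dividing set meets the new equator, so it has no closed component in either disk. Hence both solid tori stay tight, and the splitting is the same. A bypass which changes the slope spans a basic slice. Then the old and the new position both have two dividing curves, and are themselves splittings. The new one contains $\Lambda$, so it is admissible by (F4). It therefore lies in $G_\s$, is good, and is simple.

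The claim shows that the complement of $\Lambda$ is tight. If the complement contains a fiber of twisting zero, isotope $T$ to contain this fiber too, and make it convex. Its slope is then vertical, which proves (2).

For (1), an equivalence is isotopic to a fiber preserving map \cite{Wa}. It covers a mapping class of the sphere fixing the $n+2$ points, and every such class comes from a pure braid of $x_1,\dots,x_n$ in the annulus $S^2\setminus\{z_1,z_2\}$. An invariant neighborhood of $T$ is fibered over this annulus by Legendrian ruling curves. So these braids, as well as rotations about the $x_i$, are realized by contact isotopies. After composing with one, the preimage of the torus of $\s'$ is isotopic to $T$ relative to $\Lambda$. By the claim, $\s'\in G_\s$.
\end{proof}

\begin{thm}\label{thm:cable}
The links with tight complement and all $t_i<0$ which are not tree links are exactly the cables \textup{(C)}, and they are classified by $K$, $a$ and $b$.
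\end{thm}

\begin{proof}
Consider first a good vertical vertex $\s$. Then $K_\s[a,b]$ has a diagram with connected $\Gamma$. If $K_\s$ is stabilized with both signs, all $x_i$ are neutral. If it is stabilized only with the sign $\e$, then some $x_i$ have the sign $\e$ and the others are neutral. So the decorated tree is essential exactly when the second case occurs and both cone points have the sign $-\e$. This condition does not involve $n$, $a$ or $b$. When it fails, some sign occurs both among the stabilizations of $K_\s$ and in the first block of a cone point. Moving $T$ across that basic slice gives a non-vertical vertex.

Now let $\Lambda$ have tight complement and not be a tree link. We show that $\Lambda=K_\s[a,b]$ with $\s$ non-vertical. Put $\Lambda$ on a convex $T$, which is possible as all $t_i<0$. If the slope is not vertical, shrink $V_1$ across a non-rotative layer until it has two dividing curves, and use (F4) and \eqref{eq:copy}. If the slope is vertical, $\Lambda$ has a diagram by Lemma \ref{lem:exist}. It is not essential, so $\Gamma$ is connected by Lemma \ref{lem:ot}, and no two $x_i$ have opposite signs. All components thus share a stabilization. By \eqref{eq:copy}, $\Lambda=K_\s[a,b]$ for a vertical vertex, which we replace by a non-vertical one as above.

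The same applies for $n=1$, so every knot $K$ allowed in (C) is some $K_\s$ with $\s$ non-vertical. The criteria of Proposition \ref{prop:graph} do not involve $n$, $a$ or $b$. Hence $K_\s[a,b]$ has tight complement if and only if $K_\s$ does, and two such links are equivalent if and only if their knots are. Finally, by Proposition \ref{prop:graph}(2) and Theorem \ref{thm:tree}, $K_\s[a,b]$ is a tree link exactly when $G_\s$ has a vertical vertex satisfying the condition of the first paragraph. So it is a tree link if and only if $K_\s$ is.
\end{proof}

\begin{remark}\label{rmk:K}
By \cite[Section 1.3]{EMM}, every non-loose $T_{(p,q)}$ with $\tb<pq$ is a stabilization of one with $\tb=pq$. So it comes with a decorated tree, and by Theorem \ref{thm:tree} it is excluded from (C) exactly when this tree is essential.
\end{remark}

\section{Legendrian links with a component of $tb>pq$}\label{SecP}

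Suppose now that no $t_i$ vanishes and that some $t_i$ is positive; fix such an index $i_0$. Then $w\ge1$ and $e_0\le-2$. We write $r_j$ for the end slopes of the $n+2$ special points, and $\Sigma$ for the sphere with disks around them removed.

A contact structure on $\Sigma\times S^1$ tangent to the fibers, with twisting $-\tau$, is a fiberwise $\tau$-fold cover of the manifold of cooriented contact elements of $\Sigma$. Its boundary slopes are $P_j/\tau$, for integers with $\sum P_j=-\chi(\Sigma)=n$. As $\Sigma$ is planar, the $P_j$ determine it up to an isotopy which is free on the boundary \cite{Gi2}. We call it a \emph{core}. The following normal form is the usual one for negative twisting; compare \cite{Wu,Gh,CM}.

\begin{lem}\label{lem:core}
Consider a tight structure on $X$, or on the closed manifold obtained by attaching solid caps, in which the maximal twisting of a fiber is $-\tau<0$. It is the union of a core of twisting $-\tau$ and of minimally twisting layers or solid tori from $P_j/\tau$ to $r_j$. No dividing slope in these pieces has denominator less than $\tau$. If $\tau=1$, we can take $P_j=\lceil r_j\rceil$ for $j\ne i_0$.
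\end{lem}

\begin{proof}
Using annuli to a fiber of twisting $-\tau$, thicken a collar or neighborhood at each $j\ne i_0$ until its slope first has denominator $\tau$. For $\tau=1$ this slope is $\lceil r_j\rceil$. Join these tori in a chain by convex annuli bounded by ruling curves. By maximality, no dividing arc on the annuli is boundary parallel, so they can be foliated by Legendrian fibers. A neighborhood of the tori and annuli is a core, and its complement consists of the stated pieces. Each slope in a piece is realized by a torus with two dividing curves, whose ruling curves have twisting equal to minus the denominator. This gives the bound and excludes the vertical slope.
\end{proof}

\begin{definition}\label{def:PE}
A \emph{plumbing link} has the core with $\tau=1$, $P_j=\lceil r_j\rceil$ for $j\neq i_0$, and $P_{i_0}=\lceil r_{i_0}\rceil+w-1$. Its data are one of the $w$ tight structures on the block of $w-1$ integer steps at $i_0$, and a minimally twisting tight structure from $\lceil r_j\rceil$ to $r_j$ for each $j$. There are $\nu$ choices for the two singular fibers together. At $x_i$ there are $|t_i|$, $1$ or $2$ choices, for $t_i<0$, $t_i=1$ and $t_i\ge2$, respectively.

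For $q<0$ and $\tau=2|I||pq|-p-|q|$, the link $E_I$ has the core with
\[
P_i=-1\ \ (i\in I),\qquad P_i=1\ \ (i\notin I),\qquad P_{z_1}=\frac{\tau\alpha+1}p,\qquad P_{z_2}=\frac{\tau\beta+1}{|q|}-\tau .
\]
These are integers with sum $n$, because $\alpha|q|+\beta p=|pq|+1$. The slopes at $z_1$ and $z_2$ are Farey neighbors of the meridians, and we glue in the unique tight solid tori.
\end{definition}

\begin{prop}\label{prop:P}
The tight complements with maximal twisting $-1$ are exactly those of the plumbing links, and different data give inequivalent links.
\end{prop}

\begin{proof}
By Lemma \ref{lem:core}, every such complement belongs to a plumbing link. Attach solid caps. The closed manifold $Y$ bounds a star-shaped plumbing with central weight $e_0=-1-w$ and all weights at most $-2$. The Legendrian realizations of this plumbing are as many as our data: there are $w$ for the central unknot, and for each leg as many as there are tight solid tori from $\lceil r_j\rceil$ to the meridian. They give Stein fillable structures on $Y$ which are pairwise non-isotopic \cite{LM}.

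A Legendrian meridian of the central unknot is a fiber of twisting $-1$. There is no fiber of twisting zero, since Legendrian surgery on it would give a Stein domain containing a sphere of square $-1$, contrary to \cite{LM}. By Lemma \ref{lem:core}, each of these structures is a capped plumbing complement. Comparing the numbers, we see that the capped plumbing complements are all tight, have maximal twisting $-1$, and are pairwise non-isotopic.

An equivalence of two plumbing links is isotopic to a fiber preserving map, covering a diffeomorphism of $\Sigma$ fixed near $\partial\Sigma$. This diffeomorphism lifts to a contactomorphism of the core, the manifold of contact elements. So we may assume that the equivalence covers the identity. It is then a product of Dehn twists along the boundary tori of the core, and hence isotopic to the identity in $Y$. Therefore the data agree.
\end{proof}

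\begin{prop}\label{prop:E}
The tight complements with maximal twisting $-\tau\le-2$ are exactly those of type \textup{(E)}, and these links are pairwise inequivalent.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:core}. The interval $[-1/t_i,P_i/\tau]$ contains no fraction of denominator less than $\tau$. If $t_i<0$ this forces $P_i=1$, and the layer records stabilizations of a Legendrian fiber. If $t_i>0$ it forces $P_i=-1$ and $t_i=\tau$. Let $I$ be the set of the latter indices, and put $P=P_{z_1}$ and $Q=P_{z_2}+\tau$. Then $P,Q<\tau$ and $P+Q=\tau+2|I|$, so $P,Q\ge2$.

Let $u/v<P/\tau$ be the Farey neighbor of $P/\tau$ with $v<\tau$. Then $u/v\le\alpha/p$, and $v\ge2$ because $P\ne1$. Hence $P-\tau\alpha/p\le1/v\le\frac12$, and similarly for $Q$. We obtain
\[
2|I|=\Big(P-\frac{\tau\alpha}p\Big)+\Big(Q-\frac{\tau\beta}{|q|}\Big)-\frac\tau{pq}\le1-\frac\tau{pq}.
\]
So $q<0$ and $\tau\ge|pq|$. The fractions strictly between $u/v$ and $P/\tau$ have denominators greater than $\tau$, so $u/v=\alpha/p$, and likewise for $Q$. The two brackets therefore equal $1/p$ and $1/|q|$. This gives $\tau=2|I||pq|-p-|q|$, and the link is of type (E).

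Conversely, the complement of a link of type (E) embeds in the complement of the components of $E_I$ indexed by $I$; the other components of $E_I$ become regular Legendrian fibers there. Pull this manifold back to the universal cover of its base orbifold. Each singular solid torus is covered by standard neighborhoods of fibers of twisting $-\tau$. So the interior of the cover is
\[\big(\mathbb R^2\times S^1,\ \ker(\cos\tau\theta\,dx-\sin\tau\theta\,dy)\big).\]
This structure is tight, and its fibers have maximal twisting $-\tau$ \cite{Gi2}. Regular fibers lift homeomorphically, so the same holds for $X$. Finally, the classical invariants determine $I$ and the stabilizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{thm:tree} and \ref{thm:cable} settle the case when all $t_i<0$. In the other cases, suppose first that $X$ contains a fiber of twisting zero, as it does when some $t_i=0$. Then the link has a decorated tree. As $B$ has a hole or $e_0\le-2$, Lemma \ref{lem:ot} shows that the tree is essential, and Theorem \ref{thm:tree} applies. If there is no such fiber, Propositions \ref{prop:P} and \ref{prop:E} apply. The maximal twisting distinguishes the types (T), (P) and (E).
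\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Transverse links are Legendrian links up to negative stabilization \cite[Theorem 2.10]{EH}, and a transverse link has tight complement exactly when all its approximations do. We may assume that all $t_i<0$.

Suppose that an approximation has a decorated tree. After one negative stabilization of each component no $x_i$ is positive, and further negative stabilizations only add minus signs to the tails. They change neither the tree nor whether it is essential. So, by Theorem \ref{main}, the sufficiently stabilized approximations of any transverse link with tight complement are either all tree links, or all cables. In the first case we get (1). In the second case, \eqref{eq:copy} shows that $K[a,b]$ stabilizes negatively to $(S_-^mK)[a,0]$ for all large $m$, and we get (2). In both cases the uniqueness follows from Theorem \ref{main}, applied to a common stabilization.
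\end{proof}

\section{Ambient overtwisted structures of torus knots}\label{SecD}

Let $n=1$ and $2g=(p-1)(|q|-1)$. The recursion $u_{j-1}+u_{j+1}=c_ju_j$, with $u_{-1}=p$, $u_0=\alpha$ and $u_{k+1}=0$, gives
\[\sum_{j\ge i}(c_j-2)u_j=u_{i-1}-u_i-1.\]
So the sums $\sum d_ju_j$ are distinct and less than $p$, and similarly for the $d'_j$. It follows that different digits give different elements of $\mathcal R$. The largest one is
\[
\sigma_{\max}=|q|(p-\alpha-1)+p(|q|-\beta-1)=\begin{cases}2g,&q>0,\\2g-2,&q<0.\end{cases}
\]

We compute rotation numbers from relative Euler classes \cite{Ho1}. Write slopes as vectors (denominator, numerator), with $\infty=(0,1)$, and identify $H_1(X)$ with $\mathbb Z$ by the linking number, so that the fiber is $pq$. A basic slice of sign $\e$ from $v$ to $v'$ contributes $\e[v-v']$ to the rotation number. The overall sign is fixed by stabilization, since on $\partial N(L)$ the vector $(1,0)$ is minus the meridian. A core contributes nothing, and neither does an invariant piece whose two regions are disks. The path from $1$ to $\alpha/p$ has for each $j$ a block of $c_j-2$ signed edges with $[v-v']=qu_j$. At $z_2$ there are $c'_j-2$ edges with $[v-v']=\sgn(q)\,pu'_j$.

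A plumbing knot with $t=1$ is given by the sign $\e$ of the slice from $0$ to $-1$, and by the numbers $d_j,d'_j$ of positive edges in these blocks. The latter amount to an element $\sigma\in\mathcal R$, and
\begin{equation}\label{eq:rot}
\rot=\e\,pq+\sgn(q)(2\sigma-\sigma_{\max}).
\end{equation}
Let $L_\sigma$ be the knot with $\e=+$, and $\xi_\sigma$ its ambient structure. With $j=\sigma_{\max}/2-\sigma$, we have $|\rot(L_\sigma)|=|pq|-2j$ and $|j|\le g$.

We recall the correction terms of surgeries on $T_{(p,|q|)}$, from \cite{NW} and \cite{BL}. Put $\mathsf V(j)=\kappa(g-j)$, so that $\mathsf V(-j)=\mathsf V(j)+j$. Let $|j|\le N/2$, and consider a $\mathrm{Spin}^c$-structure on the trace of $N$-surgery whose Chern class evaluates to $\pm(N-2j)$. Its restriction to the surgered manifold has
\begin{equation}\label{eq:d}
d=\frac14\Big(\frac{(N-2j)^2}N-1\Big)-2\mathsf V(j).
\end{equation}

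\begin{lem}\label{lem:d3}
We have $d_3(\xi_\sigma)=1-2\mathsf V(j)=1-2\kappa(\sigma)$ for $q>0$, and $d_3(\xi_\sigma)=2\mathsf V(j)=2+2\kappa(\sigma)$ for $q<0$.
\end{lem}

\begin{proof}
Legendrian surgery on $L_\sigma$ is smooth $pq$-surgery, and gives a contact structure $\eta$ on a connected sum $Y$ of two lens spaces. The slice from $0$ to $-1$ and the surgery torus together form a standard solid torus with slope $0$ and vertical meridian. If we replace the singular solid tori by neighborhoods of Legendrian fibers of the core, we get two standard solid tori whose slopes run from the meridian $1$ through $0$ to the meridian $-\infty$. This is the tight $S^3$. So $\eta$ is obtained from it by negative contact surgeries, and is Stein fillable.

The contact invariant of $\eta$ is thus non-zero, and it lies in degree $-d_3(\eta)$ \cite{OS}. As $Y$ is an $L$-space, $d_3(\eta)$ equals the correction term of $Y$ in the induced $\mathrm{Spin}^c$-structure. On the other hand, the surgery formula reads
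\[
d_3(\eta)=d_3(\xi_\sigma)+\frac14\Big(\frac{\rot(L_\sigma)^2}{pq}-3\sgn(q)-2\Big).
\]
Compare this with \eqref{eq:d} for $N=|pq|$, reversing the orientation when $q<0$. We get $1-2\mathsf V(j)$ and $2\mathsf V(j)$, respectively. Finally, $g-j$ equals $\sigma$ for $q>0$ and $\sigma+1$ for $q<0$, and $\kappa(\sigma+1)=\kappa(\sigma)+1$ since $\sigma$ lies in the semigroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{d3}]
The values in Lemma \ref{lem:d3} are non-zero, so $\xi_\sigma$ is overtwisted and $L_\sigma$ is non-loose. This realizes the values indexed by $\mathcal R$.

Now let $\sigma^*\in\mathcal R_0$ and $\sigma=\sigma_{\max}-\sigma^*\in\mathcal R$; the digits $d_0$ and $d'_0$ of $\sigma$ are maximal. Let $F$ be the tree knot with $t=0$ and a single edge, whose two tails consist of a positive first edge followed by the signs of $\sigma$. Both tails are positive. Their first edges contribute $\sgn(q)(\alpha|q|+\beta p)=pq-1$, so
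\[\rot(F)=pq-1+\sgn(q)(2\sigma-\sigma_{\max}).\]
Apply Lemma \ref{lem:conn} with $e_0=-1$, taking for $z$ the point under $F$. The complement of $F$ ends in a basic slice from $0$ to $-\infty$, which contains the slope $-1$. Hence $F$ destabilizes to a plumbing knot with $t=1$ and the same $\sigma$. By \eqref{eq:rot} this knot is $L_\sigma$, so $F$ lies in $\xi_\sigma$.

A fiber over $R_-$ is the transverse push-off of $F$, and it has $\slk=pq-\rot(F)=1+2j\sgn(q)$. Add to $\Gamma$ a small circle around a point of $R_-$. This is a half Lutz twist along that fiber, so the new structure is overtwisted, with $d_3=d_3(\xi_\sigma)-\slk$ \cite{DGS}. The fiber over a point of the new circle has an essential decorated tree with two edges, and is therefore non-loose. The new invariant is
\[
-2\mathsf V(-j)=-2\kappa(\sigma^*)\quad(q>0),\qquad 2\mathsf V(-j)-1=1+2\kappa(\sigma^*)\quad(q<0).
\]

The function $\kappa$ is injective on the semigroup, which contains $\mathcal R$, and the two lists have opposite parities. So we have found $|\mathcal R|+|\mathcal R_0|$ different overtwisted structures. By \cite[Section 1.3]{EMM}, the non-loose $T_{(p,q)}$ occupy at most
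\[
\prod_{j\ge0}(c_j-1)\prod_{j\ge0}(c'_j-1)+\prod_{j\ge1}(c_j-1)\prod_{j\ge1}(c'_j-1)=|\mathcal R|+|\mathcal R_0|
\]
overtwisted structures; the continued fractions there are ours, negated and read backwards. Hence our list is complete. That bound is the number of families, so no two families lie in the same structure.
\end{proof}

\begin{example}
For $T_{(5,8)}$ the continued fractions are $[2,3]$ and $[3,3]$. So $\mathcal R=\{0,5,8,13,15,20,23,28\}$ and $\mathcal R_0=\{0,5,8,13\}$, and the $d_3$-invariants are $1,-1,-3,-7,-9,-15,-19,-27$ and $0,-2,-4,-8$.

For $T_{(5,-8)}$ we get $\mathcal R=\{0,10,16,26\}$ and $\mathcal R_0=\{0,10\}$, giving $2,8,14,28$ and $1,7$. The first four values agree with the gradings of the Legendrian invariants computed in \cite{Ma}.
\end{example}

\end{document}
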